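# Leonard's theorem for tridiagonal pairs, and the irreducible modules of the q-Onsager algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every tridiagonal pair over an algebraically closed field, of any type and in any characteristic, is a specialization of a pair of q-difference operators of Baseilhac, Vinet and Zhedanov. Its transition matrix is an entangled product of specialized q-Racah polynomials. This extends Leonard's theorem to all tridiagonal pairs and proves the character formula conjectured by Ito, Tanabe and Terwilliger. We also classify the finite-dimensional irreducible modules of the q-Onsager algebra for q not a root of unity, including those on which the generators are not diagonalizable.

## 1. Introduction

A *tridiagonal pair* (TD pair) on a finite-dimensional space $V\ne0$ is a pair of diagonalizable operators $A,A^*$ that acts irreducibly and whose eigenspaces can be ordered so that
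$$A^*V_i\subseteq V_{i-1}+V_i+V_{i+1},\qquad AV^*_i\subseteq V^*_{i-1}+V^*_i+V^*_{i+1}.\tag{1}$$
Both operators have the same number $d+1$ of eigenvalues, written $\theta_i$ and $\theta_i^*$, and $\dim V_i=\dim V_i^*=:\rho_i$ [ITT]. Every irreducible module of the Terwilliger algebra of a P- and Q-polynomial association scheme carries a TD pair.

When all $\rho_i=1$, Leonard's theorem [L, T] says that the two eigenbases are related by q-Racah polynomials or their limits. The basic problem is to extend this to all TD pairs. Ito, Tanabe and Terwilliger [ITT] conjectured the *character formula*: over an algebraically closed field, $\sum\rho_iX^i$ is a product of factors $1+X+\dots+X^\ell$.

**Previous results.**

- Ito, Nomura and Terwilliger [INT] classified TD pairs over algebraically closed fields by parameter arrays. This does not determine the $\rho_i$. In general one knows $\rho_i\le\rho_0\binom di$ [NT2].
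- Ito and Terwilliger [IT1] obtained a tensor product construction, and hence the character formula, over $\mathbb C$ when $q$ is not a root of unity. Hartwig [H] treated Krawtchouk type in characteristic $0$.
- Ito [I] announced a construction of all TD pairs over $\mathbb C$, deferring the details. I know of no published proof. In 2025, [CGT] lists the character formula as a conjecture, and the construction for $q^2=1$ as open beyond the shape $1,2,\dots,2,1$ of [IS].
- Baseilhac, Vinet and Zhedanov [BVZ] gave examples, with $q$ not a root of unity, whose transition matrices are entangled products of q-Racah polynomials. We call them *BVZ pairs*; see §3. Further transition matrices of explicit families are computed in [CGT, BC].

**Notation.** Let $K$ be algebraically closed, and let $q\in K^\times$ not be a root of unity. Let $\Gamma$ be the group $K^\times$ written additively, with $x\in\Gamma$ corresponding to $q^x$. Fix $q^{1/2}$, so that $\frac12\mathbb Z\subset\Gamma$. Put
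$$[x]=\frac{q^x-q^{-x}}{q-q^{-1}},\qquad [x]_n=[x][x+1]\cdots[x+n-1],\qquad [n]!=[1]_n,\qquad t=[2].$$
Define $W_\ell$ by
$$[z+\alpha]_n[z-\alpha]_{\ell-n}=\sum_{m=0}^\ell W_\ell(n,m;\alpha,\alpha^*,b)\,[-z-b+\alpha^*]_m[-z-b-\alpha^*]_{\ell-m}.\tag{2}$$
It is an explicit product times a q-Racah polynomial ([R, (2.16)], [BVZ, Lemma 4.1]). Given $\ell_1,\dots,\ell_N$, multi-indices satisfy $0\le n_j\le\ell_j$. We put $|n|=\sum n_j$ and
$$\alpha_j(n)=\alpha+\sum_{i<j}(n_i-\ell_i/2),\qquad \alpha^*_j(n)=\alpha^*+\sum_{i<j}(n_i-\ell_i/2).$$

**Theorem 1 (character formula).** For every TD pair over any field, there is a partition $\ell_1+\dots+\ell_N=d$ with
$$\sum_{i=0}^d\rho_iX^i=\rho_0\prod_{j=1}^N(1+X+\dots+X^{\ell_j}).$$
Over an algebraically closed field, every partition of $d$ occurs for a TD pair with the same eigenvalues $\theta_i,\theta_i^*$.

**Theorem 2 (Leonard's theorem for TD pairs).** Every TD pair over an algebraically closed field $\mathbb F$ is the reduction of a BVZ pair over a valued field $K$ of characteristic $0$ with residue field $\mathbb F$, with $q$ not a root of unity. It has eigenbases $\bar e_n\in V_{|n|}$ and $\bar e^*_m\in V^*_{|m|}$ such that
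$$\bar e_n=\sum_m\ \prod_{j=1}^N\overline{\omega_j\,W_{\ell_j}\big(n_j,m_j;\alpha_j(n),\alpha^*_j(m),b_j\big)}\ \ \bar e^*_m .$$
Here the $\omega_j$ are the monomial normalizations given in §7. Each factor is integral, and the bar denotes reduction.

The *q-Onsager algebra* $O_q$ over $K$ has generators $A,A^*$. Its relations, after rescaling, are
$$[A,\ A^2A^*-(q^2+q^{-2})AA^*A+A^*A^2]=-(q^2-q^{-2})^2[A,A^*]$$
and the same with $A,A^*$ exchanged.

**Theorem 3.** The isomorphism classes of finite-dimensional irreducible $O_q$-modules are in bijection with the triples $(\varepsilon,\varepsilon^*,Q)$, where $\varepsilon,\varepsilon^*\in K$ and $Q\in K[Y]$ is monic and coprime to
$$Y^2-\varepsilon\varepsilon^*Y+\varepsilon^2+\varepsilon^{*2}-4 .$$
Every such module is a BVZ pair.

The modules with diagonalizable generators were classified over $\mathbb C$ in [IT1]. Proposition 1.7 of the arXiv version of that paper asserts that there are no others. However, $A=\left(\begin{smallmatrix}t&0\\1&t\end{smallmatrix}\right)$ and $A^*=\left(\begin{smallmatrix}t&1\\0&t\end{smallmatrix}\right)$ define an irreducible module. Theorem 3 supplies all the missing modules.

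The main tool is an irreducibility criterion (§4) that remains valid after reduction modulo a valuation ideal. We apply it to an extremal lift of the parameter array.

## 2. Graded modules

A *graded module* is a finite-dimensional space $V=U_0\oplus\dots\oplus U_d$ with operators $R,L$ of degrees $1,-1$. It is *simple* if it has no proper nonzero graded submodule. Given scalars $\theta_i,\theta^*_i$, we put $A=\theta_i+R$ and $A^*=\theta_i^*+L$ on $U_i$.

Suppose $\dim U_0=1$. The *moments* $\mu(w)$ are the scalars by which words $w$ of degree $0$ in $R,L$ act on $U_0$. We set $\mu(w)=0$ for other words. Put $\zeta_i=\mu(L^iR^i)$ and
$$\Sigma=\sum_{i=0}^d\zeta_i\prod_{k=i+1}^d(\theta_0-\theta_k)(\theta_0^*-\theta^*_k).$$
Let $V^\circ$ be the simple quotient of the submodule generated by $U_0$. Its dimension is the rank of the matrix $(\mu(ww'))$. So whether $V$ is simple depends only on its dimension and its moments.

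We use the following known facts about TD pairs.

**(F1)** [ITT, Theorem 11.1] For some $\beta$, both eigenvalue sequences satisfy $\theta_{i-2}-\theta_{i+1}=(\beta+1)(\theta_{i-1}-\theta_i)$.

**(F2)** [ITT, Theorem 4.6] There is a unique graded module structure with $A=\theta_i+R$ and $A^*=\theta_i^*+L$ on $U_i$.

**(F3)** [NT1, Theorem 1.3], [INT, Theorem 3.1] Over an algebraically closed field, $\dim U_0=1$ and $\zeta_d\Sigma\neq0$. The *parameter array* $(\theta,\theta^*,\zeta)$ determines the pair up to isomorphism.

**Lemma 2.1.** Let $V$ be a graded module with $\dim U_0=1$.

(a) Let $V$ be simple and let $W\ne0$ be invariant under $A,A^*$. If $W$ contains a nonzero homogeneous vector, then $W=V$. In any case, $W\not\subseteq U_1+\dots+U_d$.

(b) Suppose that the $\theta_i$ are distinct, the $\theta_i^*$ are distinct, (1) holds, and $\zeta_d\Sigma\ne0$. Then $V^\circ$ is a TD pair with parameter array $(\theta,\theta^*,\zeta)$.

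*Proof.* (a) The space $\bigoplus(W\cap U_i)$ is a graded submodule, which gives the first claim. The second is the first applied to $W^\perp$ in the dual module.

(b) We may assume $V=V^\circ$, and only irreducibility needs proof. Since $U_1+\dots+U_d=V_1+\dots+V_d$, part (a) shows that an invariant $W\neq0$ contains the line $V_0$. If $v$ spans $U_0$, this line is spanned by $\sum_iR^iv/\prod_{k=1}^i(\theta_0-\theta_k)$. The projection of this vector to $V_0^*=U_0$ is
$$\sum_i\frac{\zeta_i}{\prod_{k=1}^i(\theta_0-\theta_k)(\theta_0^*-\theta_k^*)}\,v,$$
which is nonzero because $\Sigma\ne0$. So $v\in W$, and $W=V$. ∎

## 3. The BVZ pairs

We use the identities $[u+1]+[u-1]=t[u]$, $\ [u+w][u-w]=[u]^2-[w]^2$, and
$$[u+k][w+k]-[u][w]=[k][u+w+k],\qquad [u+k][w]-[u][w+k]=[k][w-u],\tag{3}$$
$$[u+1][v+1][w+1]+[u-1][v-1][w-1]-t[u][v][w]=t[u+v+w].\tag{4}$$
From now on, binomial coefficients are formed from $[n]!$.

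Fix $\alpha,\alpha^*\in\Gamma$, $\ C,C^*\in K^\times$ and $C_0,C_0^*\in K$. Put
$$h=\alpha+\alpha^*,\qquad g=\alpha-\alpha^*,\qquad \kappa=CC^*,\qquad y(x)=\kappa[x]^2 .$$
A *string* of length $\ell$ is a set $S=\{a,a+1,\dots,b\}\subset\Gamma$ with $b=a+\ell-1$. Its *reverse* is $-S=\{-b,\dots,-a\}$. Let $\mathbf S=(S_1,\dots,S_N)$ be a sequence of strings, with data $a_j,b_j,\ell_j$. Put $d_j=\ell_1+\dots+\ell_j$, $\ d=d_N$, and
$$P_{\mathbf S}(Y)=\prod_j\prod_{x\in S_j}(Y-y(x)).$$

Let $\mathcal P_\ell$ be the span of the monomials $q^{(\ell-2k)z}$, $0\le k\le\ell$. On $\bigotimes_j\mathcal P_{\ell_j}$, let $T_j$ be the shift $z_j\mapsto z_j+1$, and write $z_j^*=-z_j-b_j$. Starting from $X_0=[\alpha]^2$ and $X_0^*=[\alpha^*]^2$, define
$$X_j=[z_j+\ell_j/2]^2-([z_j]^2-X_{j-1})T_j,\qquad X^*_j=[z^*_j+\ell_j/2]^2-([z^*_j]^2-X^*_{j-1})T_j^{-1}.$$
The terms of extreme degree cancel, so these operators preserve the space. The *BVZ pair* is $A=C_0+CX_N$, $\ A^*=C_0^*+C^*X_N^*$. Up to normalization, these are the operators of [BVZ, §2]. Put
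$$\theta_i=C_0+C[\alpha+i-d/2]^2,\quad\text{so that}\quad \theta_i-\theta_k=C[i-k][2\alpha+i+k-d],\tag{5}$$
and define $\theta_i^*$ likewise. Following [BVZ], with $\alpha_j=\alpha_j(n)$ and $\alpha_j^*=\alpha_j^*(n)$, set
$$F_n=\prod_j[z_j+\alpha_j]_{n_j}[z_j-\alpha_j]_{\ell_j-n_j},\qquad F^*_n=\prod_j[z^*_j+\alpha^*_j]_{n_j}[z^*_j-\alpha^*_j]_{\ell_j-n_j},$$
$$G_n=\prod_j[z_j+\alpha_j]_{n_j}[z_j^*-\alpha^*_j]_{\ell_j-n_j}.$$

We also define a graded module $M(\mathbf S)$, with basis $v_n$ of degree $|n|$. Choose scalars with $r_{j,m}s_{j,m}=-\kappa[m][\ell_j+1-m]$ for $1\le m\le \ell_j$, and set both to $0$ for other $m$. Put
$$R_{j,m}(\lambda)=r_{j,m}[\lambda+m-1+a_j],\qquad L_{j,m}(\lambda)=s_{j,m}[\lambda+m-1-b_j].$$
With $\lambda_j=h+\sum_{i<j}(2n_i-\ell_i)$ and unit vectors $1_j$, define
$$Rv_n=\sum_jR_{j,n_j+1}(\lambda_j)\,v_{n+1_j},\qquad Lv_n=\sum_jL_{j,n_j}(\lambda_j)\,v_{n-1_j}.\tag{6}$$
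Changing $r,s$ only rescales the basis. The module depends only on $\mathbf S,h,\kappa$. Its dual is $M(-S_1,\dots,-S_N)$, with $r$ and $s$ exchanged. Formulas of this kind appear in [IT1, I].

The next lemma is essentially in [BVZ]. We prove it in the form needed here.

**Lemma 3.1.**

(a) $AF_n=\theta_{|n|}F_n$, and the $F_n$ form a basis if the $\theta_i$ are distinct. The starred statements also hold.

(b) For $r_{j,m}=-C[\ell_j+1-m]$ and $s_{j,m}=C^*[m]$, the map $v_n\mapsto G_n$ commutes with $A$ and $A^*$. It is bijective if $P_{\mathbf S}(y(g))\ne0$.

(c) If $P_{\mathbf S}(y(g))\ne0$ and both eigenvalue sequences have distinct terms, then (1) holds.

*Proof.* In one variable, $X=[z+\ell/2]^2-[z+\alpha][z-\alpha]T$, and
$$[z+\ell/2]^2-[\alpha+n-\ell/2]^2=[z+\alpha+n][z-\alpha+\ell-n].$$
This gives $XF_n=[\alpha+n-\ell/2]^2F_n$. With $w=z^*-\alpha^*-1$ and $n<\ell$, it also gives
$$(X-[\alpha+n-\ell/2]^2)G_n=\big([z-\alpha+\ell-n][w+\ell-n]-[z-\alpha][w]\big)G_{n+1}=-[\ell-n][h+n+a]G_{n+1}.$$
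Also $G_\ell=F_\ell$. The symmetry $z\leftrightarrow z^*$, $\alpha\leftrightarrow-\alpha^*$, $n\leftrightarrow\ell-n$ gives the formula for $X^*$.

The formulas in several variables follow by induction. Indeed, $T_j$ increases both $\alpha_j$ and $\alpha^*_j$ by $1$ in the $j$-th factor of $G_n$, and this is exactly the effect of raising an earlier $n_i$.

Let $u_k,u'_l\in\mathcal P_1$, with $u_k,u_l'$ independent whenever $k+l<\ell$. Expanding one linear factor at a time shows that the $\ell+1$ products $u_0\cdots u_{n-1}u'_0\cdots u'_{\ell-n-1}$ span $\mathcal P_\ell$. For $F_n$, the independence holds if $[2\alpha+m]\neq0$ for $|m|<d$. For $G_n$, it holds if $[g-x]\ne0$ for all $x\in S_j$. This proves (a) and (b).

The grading gives $A^*V_i\subseteq\sum_{k\ge i-1}V_k$ and $AV_i^*\subseteq\sum_{k\le i+1}V_k^*$. Replacing $(\alpha,\alpha^*)$ by $(-\alpha,-\alpha^*)$ fixes both operators and reverses both orderings. This gives the opposite inclusions, and hence (c). ∎

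The next formula identifies $P_{\mathbf S}$ with the Drinfeld polynomial of [IT1].

**Lemma 3.2.** For $M(\mathbf S)$ and $P=P_{\mathbf S}$,
$$P(Y)=\sum_{i=0}^d(-1)^i\zeta_iB_i(Y),\qquad B_i(Y)=\frac1{[i]!^2}\prod_{k=0}^{d-i-1}\big(Y-y(h-k)\big).\tag{7}$$
Consequently,
$$\zeta_d=(-1)^d[d]!^2P(y(h)),\qquad \Sigma=(-1)^d[d]!^2P(y(g)).\tag{8}$$

*Proof.* Take all $r_{j,m}=1$, and put $h_j=h-\sum_{k<j}(\ell_k-n_k)$. For $|n|=i$, the coefficient of $v_n$ in $R^iv_0$ is $[i]!\prod_j[h_j+a_j]_{n_j}/[n_j]!$. To see this, separate the last string and induct on $i=k+m$, where $m=n_N$. The inductive step is
$$[k][u-1]+[m][u+k+m-1]=[k+m][u+m-1],\qquad u=h-d_{N-1}+k+a_N.$$
The same path sum, with $a_j$ replaced by $-b_j$, computes $L^iv_n$. Hence
$$\frac{(-1)^i\zeta_i}{[i]!^2}=\sum_{|n|=i}\prod_jH^{(j)}_{n_j}(h_j),\qquad H_m(u)=\kappa^m\binom\ell m[u+a]_m[u-b]_m .$$

For a single string $S$, we have $H_\ell(u)=P_S(y(u))$, and (3) gives
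$$H_m(u)-H_m(u-1)=\big(y(u)-y(u-\ell+m-1)\big)H_{m-1}(u).$$
So the $H_m$ are the divided differences of $P_S$. Newton interpolation gives
$$P_S(Y)=\sum_mH_m(u)\prod_{k=0}^{\ell-m-1}(Y-y(u-k))$$
for generic $u$, and hence for all $u$. Expanding $P_{S_1},P_{S_2},\dots$ successively at $u=h_1,h_2,\dots$ gives (7).

Finally, (8) follows from (7) and $(\theta_0-\theta_k)(\theta^*_0-\theta^*_k)=[k]^2\big(y(h+k-d)-y(g)\big)$. ∎

**Lemma 3.3.** If $P_{\mathbf S}=P_{\mathbf S'}$ and $P_{\mathbf S}(y(h))\ne0$, then $M(\mathbf S)^\circ\cong M(\mathbf S')^\circ$. In particular, the two modules have the same moments.

*Proof.* Replace $(\alpha,\alpha^*)$ by $(\alpha+s,\alpha^*-s)$ with $s$ generic. This does not change the graded modules. By Lemmas 3.1, 3.2 and 2.1, the two simple modules become TD pairs with the same parameter array. Apply (F3) and (F2). ∎

## 4. An irreducibility criterion

In this section, primes refer to $M'=M(S_1,\dots,S_{N-1})$. We write $M=M'\otimes\langle v_0,\dots,v_\ell\rangle$ and omit the index $N$ from the data of the last string.

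**Lemma 4.1.** Let $\lambda=h-d+2$ and $x\in\Gamma$. The endomorphism
$$\mathcal D_{\mathbf S}(x)=\begin{pmatrix}LR-\zeta_1-\kappa t[\lambda-x][\lambda+x-1]&[\lambda-x+1]R\\ L&[\lambda-x-1]\end{pmatrix}$$
of $U_1\oplus U_0\subseteq M(\mathbf S)$ has determinant
$$[h+1-x]\prod_{j=1}^N\kappa t[x-a_j][x+b_j].$$

*Proof.* This is clear for $N=0$. Replacing $L$ by $-L/\kappa$ reduces us to $\kappa=-1$. Take $r_m=[\ell+1-m]$ and $s_m=[m]$, and put
$$\nu(\lambda)=t[\lambda-x][\lambda+x-1],\qquad r_\pm=[\ell][\lambda+b\pm1],\qquad l_\pm=[\lambda-a\pm1].$$
Then $\zeta_1=\zeta_1'+r_-l_-$. By (3), $r_+l_+-r_-l_-+\nu(\lambda)=\nu(\lambda')$, where $\lambda'=\lambda+\ell$. So on $(U_1'\otimes v_0)\oplus(U'_0\otimes v_1)\oplus U_0$, the matrix is
$$\begin{pmatrix}L'R'-\zeta_1'+\nu(\lambda')&l_+R'&[\lambda-x+1]R'\\ r_+L'&t[\ell-1][\lambda+b][\lambda-a]-r_-l_-+\nu(\lambda)&[\lambda-x+1]r_-\\ L'&l_-&[\lambda-x-1]\end{pmatrix}.$$

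Subtract $r_+$ times the third row from the second. The middle entry becomes $\nu(\lambda)-t[\lambda+b][\lambda-b-1]$. By (3), the whole row is now
$$t[x+b]\cdot\big(0,\ [b+1-x],\ [\ell]\big).$$
Expand along this row, using
$$[b+1-x][\lambda-x\pm1]-[\ell]\,l_\pm=[a-x][\lambda'-x\pm1].$$
We obtain $\det\mathcal D_{\mathbf S}=t[x+b][a-x]\det\mathcal D_{\mathbf S'}$, as required. ∎

Let $\mathcal O\subseteq K$ be a valuation ring with maximal ideal $\mathfrak m$. We allow $\mathcal O=K$ and $\mathfrak m=0$. Suppose that $R_{j,m}(\lambda)$ and $L_{j,m}(\lambda)$ lie in $\mathcal O$ for all $\lambda\in h-d_{j-1}+2\mathbb Z$. Then (6) reduces to a graded module $\bar M(\mathbf S)$ over the algebraically closed field $\mathcal O/\mathfrak m$.

Call a nonzero homogeneous vector of positive degree *singular* if it is killed by $L$ and is an eigenvector of $LR$. A nonzero graded submodule that misses $U_0$ has a singular vector in its lowest degree. So $\bar M$ is simple if neither it nor its dual has a singular vector.

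As in the usual argument for Yangians [M, §3.3], we examine the last two components of a singular vector.

**Lemma 4.2.** Suppose that $\bar M'$ has no singular vector and $\bar M$ has one of degree $k$. Then $k\le\ell$, and $x=b+2-k\in S_N+1$ satisfies
$$s_{N,k}\,[h+1-x]\prod_{j<N}\kappa t[x-a_j][x+b_j]\in\mathfrak m.\tag{9}$$

*Proof.* Write the vector as $\sum w_m\otimes v_m$ with $w_m\in U'_{k-m}$, and let $\sigma$ be its eigenvalue. Put $\lambda_m=h-d_{N-1}+2(k-m)$. The two conditions on the vector become
$$L'w_m+L_{m+1}(\lambda_m-2)\,w_{m+1}=0,$$
$$L'R'w_m+L_{m+1}(\lambda_m)R'w_{m+1}+\gamma_mw_m=\sigma w_m,$$
where
$$\gamma_m=R_{m+1}(\lambda_m)L_{m+1}(\lambda_m)-R_m(\lambda_m+2)L_m(\lambda_m).$$
Here the first equation was used to eliminate $L'w_{m-1}$ from the second.

The last nonzero $w_m$ would be singular if it had positive degree. So it is $w_k\in U_0'$. Hence $k\le\ell$ and $\sigma=\zeta_1'+\gamma_k$.

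Put $\lambda=\lambda_{k-1}$, $\ u=\ell+1-k$ and $w=\lambda+k-1+a$. Direct substitution, followed by (4) for the triple $(-k,u,w)$, gives
$$\gamma_k-\gamma_{k-1}=\kappa[\lambda-x]\Big(t[k][u][w]-[k-1][u+1][w+1]-[k+1][u-1][w-1]\Big)=\kappa t[\lambda-x][\lambda+x-1].$$
Also $L_k(\lambda)=s_k[\lambda-x+1]$ and $L_k(\lambda-2)=s_k[\lambda-x-1]$. The two equations for $m=k-1$ therefore say that the integral matrix $\mathcal D_{\mathbf S'}(x)\operatorname{diag}(1,s_k)$ kills $(w_{k-1},w_k)\neq0$ modulo $\mathfrak m$. Apply Lemma 4.1. ∎

Write $u\sim u'$ if $y(u+n)-y(u'+n)\in\mathfrak m$ for all $n\in\mathbb Z$. Call $\mathbf S$ *nonresonant* if, for $j<i$, no $x\in(S_i+1)\cup(-S_i+1)$ satisfies $x\sim a_j$ or $x\sim-b_j$.

**Lemma 4.3.** Consider a class of string sequences in which membership depends only on the multiset of cosets $y(x)+\mathfrak m$, where $x$ runs through the strings. If $\mathbf S$ maximizes $\sum\ell_j^2$ in the class and $\ell_1\ge\dots\ge\ell_N$, then $\mathbf S$ is nonresonant.

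*Proof.* Suppose not. After reversing strings, we have $b_i+2-k\sim a_j$ with $j<i$ and $1\le k\le\ell_i\le\ell_j$. Translate $S_i$ so that this becomes an equality. The cosets do not change.

Now replace $S_i,S_j$ by their union and intersection. These are strings of lengths $\ell_i+\ell_j-k+1$ and $k-1$, the latter omitted if empty. Since $k-1<\ell_i\le\ell_j$, this increases $\sum\ell_j^2$, a contradiction. ∎

Call $\mathbf S$ *maximal* if it maximizes $\sum\ell_j^2$ among sequences with the same $P_{\mathbf S}$.

**Corollary 4.4.** If $\mathbf S$ is maximal and $P_{\mathbf S}(y(h))\ne0$, then $M(\mathbf S)$ is simple.

*Proof.* By Lemma 3.3, we may sort the strings by decreasing length. Take $\mathcal O=K$. By Lemma 4.3, no factor in (9) vanishes, for any initial segment of $\mathbf S$ or for its dual. Induct using Lemma 4.2. ∎

## 5. Lifting to characteristic zero

Let $\mathbb F$ be algebraically closed and let $d\ge1$. Let $\bar\theta_i$ and $\bar\theta_i^*$, for $0\le i\le d$, be two sequences of distinct elements that satisfy (F1) with constant $\bar\beta$. If $d\le2$, choose $\bar\beta\ne-2$.

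Choose an algebraically closed field $K$ of characteristic $0$ with a nontrivial nonarchimedean absolute value and residue field $\mathbb F$. One may take an algebraic closure of $\mathbb F((X))$, or of the fraction field of the Witt vectors. Let $\mathcal O$ be its valuation ring.

Lift $\bar\beta$ to $\beta=q^2+q^{-2}$, with $q$ not a root of unity. Lift the first three terms of each sequence generically, and extend them to all $i\in\mathbb Z$ by the recurrence. Then $\theta_i\in\mathcal O$ is a combination of $1,q^{2i},q^{-2i}$ in which the last two coefficients are nonzero. So $\theta_i$ has the form (5), and so does $\theta_i^*$.

Since $[x+2]+[x-2]=\beta[x]$, we can define
$$\|x\|=\max_{n\in\mathbb Z}|[x+2n]|=\max(|[x]|,|[x+2]|).$$
For an integer $n$, $\|n\|$ is $|t|$ if $n$ is even and $1$ if $n$ is odd.

Taking $i-k\in\{1,2\}$ in (5) gives $|C|\,\|n\|\,\|2\alpha+n-d\|\le1$ for all $n$. For distinct $i,k\in[0,d]$, the difference $\theta_i-\theta_k$ is a unit. Therefore
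$$|[m]|=\|m\|\quad(1\le m\le d),\qquad |[2\alpha+m]|=\|2\alpha+m\|=\frac1{|C|\,\|m+d\|}\quad(|m|<d),\tag{10}$$
and likewise for $\alpha^*$. Note also that
$$u\not\sim u'\iff|\kappa[u-u']|\,\|u+u'\|\ge1.\tag{11}$$

Put $D_c=y(h+c)+\mathcal O$. Call $x$ *bounded* if $y(x)\in D_0\cup D_1$. Call it *good* if, in addition, $y(x)-y(h)\notin\mathfrak m$. Since $t^2=\beta+2$, there are two cases.

**Case A: $|t|=1$.** The relation $t[x+1]=[x]+[x+2]$ shows that $\|x+1\|=\|x\|$. It also shows that at most one of three consecutive values $|[x+n]|$ is smaller than $\|x\|$.

Suppose that $y(u+n)-y(x)=\kappa[u+x+n][u-x+n]$ is integral for $n=0,1,2$. For one of these $n$, both brackets attain their maxima. Hence
$$|\kappa|\,\|u+x\|\,\|u-x\|\le1.\tag{12}$$
By (10), $y(h+n)-y(g)=\kappa[2\alpha+n][2\alpha^*+n]$ is integral. So all the $D_c$ coincide and contain $y(g)$.

Applying (12) with $u=h$ shows that integer translates of bounded elements are bounded. Hence (12) holds for all bounded $u,x$. If $y(u)-y(x)$ is a unit, then (12) is an equality and $|[u\pm x]|=\|u\pm x\|$.

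**Case B: $|t|<1$.** This is the Bannai–Ito case $\bar\beta=-2$. Call $x\in\Gamma$ *even* if $|[x]|\le|t|$, and *odd* if $x-1$ is even. The identity
$$[x]^2-t[x][x\pm1]+[x\pm1]^2=1\tag{13}$$
shows that $|[x\pm1]|=1$ for even $x$. Since $[u+w]=[u][w+1]-[u-1][w]$, the even elements form a subgroup. It contains $2$ but not $1$. We have $\|x\|=|t|$ for even $x$, and $\|x\|=|[x]|=1$ for odd $x$.

By (10) and (13), $|C|=|C^*|=|t|^{-1}$. So $|\kappa|=|t|^{-2}$, both $2\alpha$ and $2\alpha^*$ have parity $d+1$, and $2h$ is even. Consequently $D_c$ depends only on $c \bmod 2$, and the two discs are at distance $|t|^{-2}$.

If $y(x)\in D_c$, then $|[h+c+x][h+c-x]|\le|t|^2$. So one of $h+c\pm x$ is even. Their sum is even, so both are. The converse is clear. We say that such an $x$ has *colour* $c\in\mathbb Z/2$.

If $x$ has colour $c$, then $-x$ has colour $c$ and $x+1$ has colour $c+1$. The parity of $x\pm x'$ is the sum of the two colours. Finally, $g$ has colour $d+1$.

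**Lemma 5.1.**

(a) If $x$ is good, then $|[h\pm x]|=\|h\pm x\|$.

(b) Let $x,a$ be bounded and $b\in a+\mathbb Z$. If $x\not\sim a$ and $x\not\sim-b$, then
$$|\kappa[x-a][x+b]|=|\kappa|\,\|x-a\|\,\|x+b\|\ge1,$$
and the value is $1$ in Case A.

*Proof.* Part (a) follows from the discussion above, since $|\kappa[h+x][h-x]|\ge1$.

For (b) in Case A, multiply the two inequalities (11) and use (12). In Case B, (11) forces an even $x-a$ to satisfy $|[x-a]|=|t|$, and likewise for $x+b$. ∎

**Lemma 5.2.** Let $P$ be monic of degree $d$, and define the $\zeta_i$ by (7). All $\zeta_i$ are integral if and only if the roots of $P$ can be divided into $\lceil d/2\rceil$ in $D_0$ and $\lfloor d/2\rfloor$ in $D_1$. In that case:

- moving the roots by elements of $\mathfrak m$ does not change the reductions $\bar\zeta_i$;
- $\zeta_d$ is a unit if and only if no root is congruent to $y(h)$;
- $\Sigma$ is a unit if and only if no root is congruent to $y(g)$.

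*Proof.* In Case A, the $B_i$ form an $\mathcal O$-basis of the integral polynomials in $Y-y(h)$ of degree at most $d$. All claims follow from this and (8).

In Case B, let $|\cdot|_c$ be the Gauss norm in the variable $Y-y(h+c)$. It is multiplicative. The number of roots of a polynomial in $D_c$ is the degree of its reduction, after scaling to norm $1$. On each disc, scale all polynomials by a constant so that $B_0$ has norm $1$. From
$$B_{i-1}/B_i=[i]^2\big(Y-y(h-d+i)\big)$$
and (10), we read off the following.

- On $D_{d+1}$, each $B_i$ has norm $1$, and its reduction has degree $\lceil d/2\rceil-\lceil i/2\rceil$.
- On $D_d$, $B_i$ reduces to $0$ for odd $i$. For even $i$ it has norm $1$, and its reduction has degree $\lfloor d/2\rfloor-i/2$.

The pairs of reductions of $B_0,\dots,B_d$ are therefore linearly independent. So the larger of the two scaled norms of $\sum c_iB_i$ equals $\max|c_i|$.

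If the $\zeta_i$ are integral, the reductions of $P$ have the same degrees as those of $B_0$. This locates the roots. Conversely, if the roots are so located, then $P$ has scaled norm $1$ on both discs, so the $\zeta_i$ are integral. Moving the roots by elements of $\mathfrak m$ changes $P$ by a polynomial of scaled norm less than $1$ on both discs.

For the last two claims, use (8) and $|[d]!|^2=|t|^{2\lfloor d/2\rfloor}$. Exactly $\lfloor d/2\rfloor$ roots lie in the disc not containing $y(h)$, and the same is true for $y(g)$. ∎

## 6. Proof of Theorem 1

Call a sequence of strings *admissible* if:

- every string consists of good elements and has length at most $d$;
- in Case B, the two ends of each $S_j$ have colours $d_{j-1}$ and $d_j+1$, in some order.

The total length $d_N$ is now allowed to exceed $d$. The colour condition is automatic for strings of even length. It says that the strings of odd length have end colours $0,1,0,1,\dots$ in turn.

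For an admissible sequence, we can choose $r,s$ so that
$$|r_{j,m}|\,\|h-d_{j-1}+m-1+a_j\|=|s_{j,m}|\,\|h-d_{j-1}+m-1-b_j\|=1.\tag{14}$$
Indeed, the product of the two expressions is $1$ for any choice. In Case A this is the equality case of (12). In Case B the product is $|t|^{-2}\|m\|\,\|\ell_j+1-m\|\,\|m-1\|\,\|m+\ell_j\|=1$.

With this choice, $\bar M(\mathbf S)$ is defined. Both admissibility and (14) are preserved by duality.

**Proposition 6.1.** If $\mathbf S$ is admissible and nonresonant, then $\bar M(\mathbf S)$ is simple.

*Proof.* By induction and duality, it suffices to show that the expression in (9) has absolute value $1$. Since $x-1$ is good, Lemma 5.1(a) and (14) give
$$|s_{N,k}[h+1-x]|=\frac{\|h+1-x\|}{\|h-d_{N-1}+1-x\|}.$$
In Case A this equals $1$, and so does every other factor, by Lemma 5.1(b).

In Case B, let $c$ be the colour of $x$. We have $\|n\|\,\|n+1\|=|t|$ for all integers $n$. So Lemma 5.1(b) gives
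$$|\kappa t[x-a_j][x+b_j]|=\frac{\|c+d_{j-1}\|\,\|c+d_j+1\|}{|t|}=\frac{\|c+d_{j-1}\|}{\|c+d_j\|}.$$
The product over $j$ telescopes, and the total is
$$\frac{\|c+1\|}{\|c+d_{N-1}+1\|}\cdot\frac{\|c\|}{\|c+d_{N-1}\|}=1.\qquad∎$$

Now take a TD pair over $\mathbb F$ with parameter array $(\bar\theta,\bar\theta^*,\bar\zeta)$. The case $d=0$ is trivial, so assume $d\geq1$.

**Choice of a lift.** Consider the string sequences of total length $d$ whose $\zeta_i$ are integral and reduce to $\bar\zeta_i$. Such sequences exist: lift $\bar\zeta$, factor (7), and use strings of length $1$. Choose one, $\mathbf S$, with $\sum\ell_j^2$ as large as possible.

By (F3) and Lemma 5.2, its elements are good and $P_{\mathbf S}(y(g))\ne0$. In Case B, the same lemma shows that the odd-length strings of end colour $0$ outnumber those of end colour $1$ by $0$ or $1$. So we may order $\mathbf S$ admissibly. After reversing some strings of even length, we may also assume that $b_j$ has colour $d_{j-1}$.

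**The module $\bar M(\mathbf S)$ is simple.** Sort a copy of $\mathbf S$ by decreasing length. By Lemmas 5.2 and 4.3, it is nonresonant.

In Case B, insert strings $\{u\}$ of suitable colours into this copy to make it admissible. Choose each $y(u)$ incongruent to $y(h)$, and to $y(x\pm1)$ for every element $x$ already present. This is possible because $\mathbb F$ is infinite, and it preserves nonresonance. In Case A, insert nothing.

Call the result $\mathbf S^1$. By Proposition 6.1, $\bar M(\mathbf S^1)$ is simple.

In Case B, the excess of colour $0$ among the odd-length strings is $0$ or $1$ for both $\mathbf S$ and $\mathbf S^1$. So the inserted strings can instead be appended to $\mathbf S$, in a suitable order, to give an admissible sequence $\mathbf S^2$. In Case A, put $\mathbf S^2=\mathbf S$.

By Lemma 3.3, $M(\mathbf S^1)$ and $M(\mathbf S^2)$ have the same moments. Their reductions then have the same moments and the same dimension, so $\bar M(\mathbf S^2)$ is simple. A graded submodule of $\bar M(\mathbf S)$, tensored with the appended factors, is a graded submodule of $\bar M(\mathbf S^2)$. Hence $\bar M(\mathbf S)$ is simple.

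**Identification with the given pair.** By Lemma 3.1, $M(\mathbf S)$ satisfies (1). Its eigenprojections are polynomials in $A$ or $A^*$ with integral coefficients, so (1) survives reduction. By Lemma 2.1, $\bar M(\mathbf S)$ is a TD pair with the given parameter array. By (F3), it is isomorphic to the given pair.

Thus $\rho_i=\#\{n:|n|=i\}$. This is the character formula over $\mathbb F$. It also proves the first assertion of Theorem 2.

**Arbitrary fields.** By [IT2, Theorem 4.12], a TD pair can be regarded as a TD pair with $\dim V_0=1$ over an extension field of degree $\rho_0$. Its endomorphisms are then scalars, so it stays irreducible over the algebraic closure. The formula follows, with the factor $\rho_0$.

**Every partition occurs.** Choose strings of the prescribed lengths one at a time, with admissible colours in Case B. We require goodness, nonresonance, and $y(x)\not\equiv y(g)$ for every element $x$.

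It suffices to avoid finitely many congruences $y(a_j+n)\equiv y(u)$ with $u$ bounded. By Lemma 5.1(b), such a congruence forces $a_j+n\sim\pm u$. So only finitely many residues of $y(a_j)$ are excluded, and a choice exists. Proposition 6.1 and Lemmas 5.2, 3.1 and 2.1 now give the required TD pair. ∎

## 7. Proof of Theorem 2

Keep the sequence $\mathbf S$ chosen for the given pair in §6. Write $k\in\{0,\dots,d-1\}$ as $k=d_{j-1}+i$ with $0\le i<\ell_j$, and call $j$ the *block* of $k$. Put
$$x_k=b_j-i,\qquad u_k=z_j+i/2,\qquad u_k^*=z_j^*+i/2=-u_k-x_k.$$
For $\epsilon,\eta\in\{\pm1\}^d$, put $p_k=\alpha+\frac12\sum_{l<k}\epsilon_l$ and $p^*_k=\alpha^*+\frac12\sum_{l<k}\eta_l$. If $\epsilon$ and $\eta$ have $n_j$ and $m_j$ plus signs in block $j$, then
$$F_n=\prod_k[u_k+\epsilon_kp_k],\qquad F_m^*=\prod_k[u_k^*+\eta_kp_k^*].$$

Evaluating at $u_k^*=\pm p_k^*$ shows that
$$[u_k+\epsilon_kp_k]=\sum_{\eta_k=\pm1}w_k\,[u_k^*+\eta_kp_k^*],\qquad w_k=\frac{[\epsilon_kp_k-\eta_kp_k^*-x_k]}{[2\eta_kp_k^*]}.$$
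Expand the factors of $F_n$ in order. The coefficient of $F_m^*$ is the sum of $\prod_kw_k$ over the corresponding $\eta$. It factors over the blocks. By (2), block $j$ contributes $W_{\ell_j}(n_j,m_j;\alpha_j(n),\alpha_j^*(m),b_j)$.

The inverse expansion has the same form, with weights $w_k^*=[\eta_kp_k^*-\epsilon_kp_k-x_k]/[2\epsilon_kp_k]$. We now normalize so that both expansions are integral.

**Case A.** In block $j$, (10) gives $|w_k|\le E_j(\epsilon_k,\eta_k)$, where
$$E_j(\epsilon,\eta)=|C^*|\,\|\epsilon\alpha-\eta\alpha^*-b_j\|.$$
Since $\zeta_d$ and $\Sigma$ are units, (12) is an equality for $x=b_j$ and $u\in\{h,g\}$. Therefore $|w_k^*|\le E_j(\epsilon_k,\eta_k)^{-1}$, and
$$E_j(+,+)E_j(-,-)=E_j(+,-)E_j(-,+).$$
So we can write $E_j(\epsilon,\eta)=|\mu_{j,\epsilon}/\nu_{j,\eta}|$ with $\mu_{j,\pm},\nu_{j,\pm}\in K^\times$. Put
$$e_n=\frac{F_n}{\prod_j\mu_{j,+}^{n_j}\mu_{j,-}^{\ell_j-n_j}},\qquad e^*_m=\frac{F^*_m}{\prod_j\nu_{j,+}^{m_j}\nu_{j,-}^{\ell_j-m_j}},\qquad\omega_j=\frac{\nu_{j,+}^{m_j}\nu_{j,-}^{\ell_j-m_j}}{\mu_{j,+}^{n_j}\mu_{j,-}^{\ell_j-n_j}}.$$

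**Case B.** Here $x_k$ has colour $k$. Let $\delta_k\in\{0,1\}$ be the parity of $\#\{l<k:\epsilon_l\ne\eta_l\}$. Then $\pm(p_k+p_k^*)-x_k$ has parity $\delta_k$, while $2p_k$ and $2p_k^*$ have parity $d+k+1$. By (10), we have two possibilities.

- If $d-k$ is odd, the denominator of $w_k$ has absolute value $|t|$, and the argument of its numerator has parity $\delta_k$. So $|w_k|\le|t|^{-\delta_k}$.
- If $d-k$ is even, the denominator is a unit, and the argument of the numerator has parity $\delta_{k+1}+1$. So $|w_k|\le|t|^{\delta_{k+1}}$.

Put $\chi_k=t^{\delta_k}$ when $d-k$ is odd, and $\chi_k=1$ otherwise. Then $|w_k|\le|\chi_{k+1}/\chi_k|$, the same bound holds for $w_k^*$, and $\chi_0=\chi_d=1$. Put
$$e_n=F_n,\qquad e_m^*=F_m^*,\qquad \omega_j=\chi_{d_{j-1}}/\chi_{d_j}.$$
This $\omega_j$ depends only on $n$ and $m$, because $\delta_{d_j}\equiv\sum_{i\le j}(n_i+m_i)$.

**Conclusion.** In both cases, each $\omega_jW_{\ell_j}$ is integral, and so is the inverse transition matrix. So the $e_n$ and the $e_m^*$ span the same lattice $\Lambda$, which is therefore stable under $A$ and $A^*$.

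Let $\Lambda_0$ be the lattice used in §6, whose reduction is irreducible. Rescale $\Lambda$ so that it lies in $\Lambda_0$ but not in $\mathfrak m\Lambda_0$. Its image in $\Lambda_0/\mathfrak m\Lambda_0$ is nonzero and invariant, so it is the whole space. By Nakayama's lemma, $\Lambda=\Lambda_0$. Reducing modulo $\mathfrak m$ proves the theorem. ∎

## 8. Proof of Theorem 3

Now $K$ is any algebraically closed field, and $q$ is not a root of unity. Put $\vartheta(x)=q^{2x}+q^{-2x}$, $\ C=C^*=(q-q^{-1})^2$ and $C_0=C_0^*=2$. Then $\theta_i=\vartheta(\alpha+i-d/2)$.

Let $X$ and $Y$ denote left and right multiplication by $A$. The first defining relation of $O_q$ reads $\Phi(X,Y)A^*=0$, where $\Phi$ is the cubic polynomial with
$$\Phi(X,\vartheta(u))=(X-\vartheta(u-1))(X-\vartheta(u))(X-\vartheta(u+1)).\tag{15}$$
By Lemma 3.1(c), BVZ pairs satisfy both relations for generic $\alpha,\alpha^*$, and hence for all $\alpha,\alpha^*$.

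Given a triple $(\varepsilon,\varepsilon^*,Q)$, choose $\alpha,\alpha^*$ with $\vartheta(\alpha)=\varepsilon$ and $\vartheta(\alpha^*)=\varepsilon^*$. Choose a maximal $\mathbf S$ with $Q=\prod_j\prod_{x\in S_j}(Y-\vartheta(x))$. The quadratic in the theorem has roots $\vartheta(h)$ and $\vartheta(g)$. So coprimality means
$$P_{\mathbf S}(y(h))\,P_{\mathbf S}(y(g))\ne0.$$
Let $V(\varepsilon,\varepsilon^*,Q)$ be the resulting BVZ pair. Its operators depend on $\alpha,\alpha^*$ only through $\varepsilon,\varepsilon^*$. By Corollary 4.4 and Lemma 3.3, its isomorphism class does not depend on $\mathbf S$.

**Step 1: these modules are irreducible.** By Lemma 3.1 and Corollary 4.4, the bases $G_n$ for $(\alpha,\alpha^*)$ and for $(-\alpha,\alpha^*)$ give two simple gradings.

The operator $\prod_{i=1}^d(A-\theta_i)$ kills $U_1+\dots+U_d$. So, by Lemma 2.1(a), a nonzero submodule contains $\prod_{i=1}^d(A-\theta_i)G_0$. This vector is nonzero, because its top component is $R^dG_0$ and $\zeta_d\ne0$.

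It is a multiple of $F_0$ for generic $\alpha$, and hence for all $\alpha$. But $F_0$ is homogeneous, of degree $d$, for the second grading. By Lemma 2.1(a), the submodule is the whole space.

**Step 2: the module determines the triple.** The minimal polynomial of $A$ is $\prod_{i=0}^d(X-\theta_i)$, and the sum of its roots is $[d+1]\varepsilon$. This determines $d$ and $\varepsilon$. The same argument determines $\varepsilon^*$.

Fix $\alpha,\alpha^*$ accordingly. Then $U_0$ is the image of $\prod_{i=1}^d(A^*-\theta_i^*)$. The operator $\prod_{k=1}^i(A^*-\theta_k^*)\prod_{k=0}^{i-1}(A-\theta_k)$ acts on it by $\zeta_i$. So (7) determines $Q$.

**Step 3: every irreducible module $V$ is graded.** Choose $u$ such that $\vartheta(u)$ is an eigenvalue of $A$ and $\vartheta(u+1)$ is not. Put $\pi_j(X)=\prod_{k=0}^j(X-\vartheta(u-k))$.

The polynomial $(X-\vartheta(u+1))\pi_{j+1}(X)$ lies in the ideal generated by $\Phi(X,Y)$ and $\pi_j(Y)$. Indeed, its remainder on division by these monic polynomials vanishes for generic $u$ by (15), and hence for all $u$. Since $A-\vartheta(u+1)$ is invertible, we get
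$$A^*\ker\pi_j(A)\subseteq\ker\pi_{j+1}(A).$$
In the same way, for a suitable $u^*$, the polynomials $\pi_i^*=\prod_{k=0}^i(X-\vartheta(u^*+k))$ satisfy $A\ker\pi_i^*(A^*)\subseteq\ker\pi^*_{i+1}(A^*)$. Both chains of kernels exhaust $V$, by irreducibility.

We now adapt the argument of [ITT, §4]. Put $V_{ij}=\ker\pi_i^*(A^*)\cap\ker\pi_j(A)$, and set $V_{ij}=0$ if an index is negative. Then
$$(A-\vartheta(u-j))V_{ij}\subseteq V_{i+1,j-1},\qquad(A^*-\vartheta(u^*+i))V_{ij}\subseteq V_{i-1,j+1}.$$
Let $m$ be least such that $\sum_{i+j=m}V_{ij}\ne0$. This sum is invariant, so it equals $V$. It is direct because $V_{i-1,m-i}=0$.

After renumbering its nonzero terms, $V$ is a simple graded module. Its scalars are $\theta_i=\vartheta(\alpha+i-d/2)$ and $\theta^*_i=\vartheta(\alpha^*+i-d/2)$, for some $\alpha,\alpha^*$.

**Step 4: this graded module is $M(\mathbf S)$ with $\mathbf S$ maximal.** Substitute $A=\theta_i+R$ and $A^*=\theta_i^*+L$ into the defining relations, as in [IT1, §§1.1–1.2]. The first becomes
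$$R^3L-[3]R^2LR+[3]RLR^2-LR^3=-\kappa[2][3][2h+4i-2d+4]R^2\quad\text{on }U_i.$$
The second becomes the same equation for the dual module. Both involve $\alpha,\alpha^*$ only through $h$. So the operators $A_s,A_s^*$ formed with $(\alpha+s,\alpha^*-s)$ also satisfy the relations.

Put $\tau=q^{-2s}$. Let $J$ and $J^*$ act on $U_i$ by $q^{2\alpha+2i-d}$ and $q^{-2\alpha^*-2i+d}$. The operators
$$\tau A_s\qquad\text{and}\qquad \tau A_sA_s^*-\tau^{-1}q^{2g}$$
are polynomial in $\tau$. At $\tau=0$ they equal $J$ and $JL+RJ^*$. These two generate the projections onto the $U_i$, and then $R$ and $L$. By Burnside's theorem, they generate $\operatorname{End}V$.

Generating $\operatorname{End}V$ is an open condition. So $A_s,A_s^*$ act irreducibly for generic $s$, and by (15) they form a TD pair. By (F3), $\dim U_0=1$ and $\zeta_d\Sigma\ne0$ for this pair.

Define $P$ by (7), and choose a maximal $\mathbf S$ with $P_{\mathbf S}=P$. Then $P(y(h))\ne0$. By Corollary 4.4 and Lemmas 3.1 and 2.1, $M(\mathbf S)$ is a TD pair with the same parameter array as $A_s,A_s^*$. By (F3) and (F2), $V\cong M(\mathbf S)$ as graded modules.

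**Step 5: $P(y(g))\ne0$.** Suppose otherwise. By Lemma 3.3, we may reverse and reorder the strings so that $[g-x]=0$ for some $x=b_N-e\in S_N$.

Then $[z_N^*-\alpha_N^*+e]$ is proportional to $[z_N+\alpha_N]$. For fixed $n_1,\dots,n_{N-1}$, the last factors of the $\ell_N+1$ functions $G_n$ are all divisible by this linear form. So these functions are linearly dependent.

The nonzero homomorphism $v_n\mapsto G_n$ of Lemma 3.1(b) then has a nonzero kernel. This contradicts the irreducibility of $V$. Hence $V\cong V(\varepsilon,\varepsilon^*,Q)$ for a triple as in the theorem. ∎
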